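\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Asymptotic Enumeration of Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of transversal matroids on $n$ elements has long been known to lie between about $2^{n^2/4}$ and $2^{n^2}$. We show that it is $2^{(\kappa+o(1))n^2}$ with $\kappa\approx 0.617$, and we determine it up to a factor $1+o(1)$, in both the labeled and the unlabeled case. The proof reduces each transversal matroid to a presentation of a restricted form and shows that almost every family of that form is the only presentation of its matroid. We also count transversal matroids by rank, and we show that almost all of them are paving, are asymmetric, and have rank close to $0.7035\,n$.
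\end{abstract}

\section{Introduction}\label{sec:intro}

Transversal matroids were introduced by Edmonds and Fulkerson \cite{EF} and by Mirsky and Perfect \cite{MP}. They record which sets of vertices on one side of a bipartite graph can be matched to the other side. Equivalently, they are the matroids of generic matrices with a prescribed pattern of zeros. Their duals are the strict gammoids, which describe disjoint paths in directed graphs \cite{IP}, and they also play a role in tropical geometry \cite{FR}. A survey may be found in \cite{Bonin}.

Although bipartite graphs are easy to count, transversal matroids are not, since many graphs can give the same matroid. The bounds known to us for the number $t_n$ of transversal matroids on $n$ labeled elements go back to the 1970s (see \cite{Brylawski, Welsh}). Counting graphs gives $t_n\le 2^{n^2}$, while the fundamental transversal matroids, which were enumerated by Brylawski \cite{Brylawski}, give $t_n\ge 2^{\lfloor n^2/4\rfloor}$. Even the constant in the exponent does not seem to have been determined. Meanwhile, there has been much progress on other classes of matroids. Bansal, Pendavingh and van der Pol \cite{BPP} gave an upper bound for the number of all matroids that comes close to Knuth's lower bound \cite{Knuth}, and Pendavingh and van der Pol \cite{PP} showed that on a logarithmic scale the sparse paving matroids account for this number. Kwan, Sah and Sawhney \cite{KSS} obtained sharp logarithmic estimates in rank $3$, and Nelson \cite{Nelson} showed that at most $2^{n^3/4}$ matroids are representable when $n\ge 12$.

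In this paper, we give an asymptotic formula for the number of transversal matroids. We prove that
\[
t_n\sim\sum_{r=0}^{n}\frac1{r!}\Bigg(\sum_{j=r}^{n}\binom nj\Bigg)^{r}
\]
and that the number of isomorphism classes is asymptotic to $t_n/n!$, and we evaluate the sum in terms of a theta function. In particular, $t_n=2^{(\kappa+o(1))n^2}$, where
\[
\kappa=\max_{0<x<1}\ x\big(-x\log_2x-(1-x)\log_2(1-x)\big)\approx0.617,
\]
so neither of the classical exponents is correct. We also describe a typical transversal matroid. It is paving and has no nontrivial automorphism, as Mayhew, Newman, Welsh and Whittle \cite{MNWW} conjectured for a typical matroid. However, it is not sparse paving, and its rank is about $0.7035\,n$.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:unique}, we give a condition on a family of sets which guarantees that the family can be read off from its matroid. In Section~\ref{sec:short}, we show that every transversal matroid has a presentation that we call \emph{short}. Both of these sections draw on the theory of presentations due to Bondy, Welsh and Mason \cite{Bondy,BW,Mason}. In Section~\ref{sec:random}, we show that a random short family almost always satisfies the condition of Section~\ref{sec:unique}, unless the rank is very close to $n$.

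These results are combined in Section~\ref{sec:rank}. There we count the transversal matroids of rank $r$ up to a factor $1+o(1)$ whenever $n-r\ge\log n-O(1)$, and we deduce the formula for $t_n$. (For smaller values of $n-r$ we obtain only the asymptotics of the logarithm.) Section~\ref{sec:unlabeled} treats unlabeled matroids. In Section~\ref{sec:duals}, we compare $t_n$ with the sizes of two neighboring classes. Finally, Section~\ref{sec:asymptotics} gives a closed form for the asymptotics of $t_n$ and the limiting distribution of the rank.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Oxley} for matroid terminology. Unless stated otherwise, matroids have ground set $[n]=\{1,\ldots,n\}$ and logarithms are natural. A \textbf{cocircuit} of a matroid is a minimal set that meets every basis, or equivalently the complement of a hyperplane. A matroid of rank $r$ is \textbf{paving} if every set of size $r-1$ is independent, and \textbf{sparse paving} if it and its dual are both paving.

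A \textbf{family} is a sequence $\cA=(A_1,\ldots,A_r)$ of subsets of $[n]$. For $J\subseteq[r]$ we write $A(J)=\bigcup_{j\in J}A_j$, and we say that $\cA$ \textbf{covers} $[n]$ if $A([r])=[n]$. A set $X$ is a \textbf{partial transversal} of $\cA$ if its elements can be assigned to distinct indices so that each element lies in the set to which it is assigned. It is a \textbf{transversal} if moreover $|X|=r$.

The partial transversals of $\cA$ are the independent sets of a matroid $M[\cA]$, and a matroid of this form is called \textbf{transversal}. By the deficiency form of Hall's theorem, the rank function of $M[\cA]$ is
\begin{equation}\label{eq:rank}
\rk(X)=\min_{J\subseteq[r]}\big(|A(J)\cap X|+r-|J|\big).
\end{equation}
Every transversal matroid $M$ of rank $r$ is equal to $M[\cA]$ for some family $\cA$ of exactly $r$ sets \cite[Lemma 2.4.1]{Oxley}. We reserve the word \textbf{presentation} for such a family, so the bases of $M$ are the transversals of any presentation. Presentations need not be unique: for example, $(\{1,2\},\{1,3\})$ and $([3],[3])$ both present the uniform matroid of rank $2$ on $[3]$.

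Let $T(n,r)$ be the number of transversal matroids of rank $r$ on $[n]$, so that $t_n=\sum_rT(n,r)$. Throughout the paper, $s=n-r$ denotes the \textbf{corank}, $\cS$ denotes the collection of subsets of $[n]$ of size at most $s$, and
\[
N=N(n,s)=|\cS|=\sum_{j=0}^{s}\binom nj=\sum_{j=r}^{n}\binom nj.
\]

\section{Unique Presentations}\label{sec:unique}

In this section, we describe families that are determined by their matroids. These families supply our main lower bound.

\begin{defn}
A family $\cA$ of $r\ge2$ sets is \textbf{spread} if
\[
|A(J)\setminus A_i|\ge|J|+1
\]
for every $i\in[r]$ and every nonempty $J\subseteq[r]\setminus\{i\}$. It is \textbf{strongly spread} if all of its sets lie in $\cS$ and $|A(I)|\ge s+|I|$ for every $I\subseteq[r]$ with $|I|\ge2$.
\end{defn}

Taking $I=J\cup\{i\}$, we see that a strongly spread family is spread. In classical language, a spread family is at once a minimal and a maximal presentation, so the next result can be derived from \cite{Bondy,BW,Mason}. We give a direct proof.

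\begin{theorem}\label{thm:unique}
If $\cA=(A_1,\ldots,A_r)$ is spread, then $M[\cA]$ has rank $r$, the sets $A_i$ are distinct cocircuits, and every presentation of $M[\cA]$ is a reordering of $\cA$.
\end{theorem}
\begin{proof}
Since $|A_j\setminus A_i|\ge2$ for $i\ne j$, the sets are nonempty and distinct. Also $|A(I)|\ge|I|$ whenever $|I|\ge 2$, so $\cA$ has a transversal by Hall's theorem.

Fix $i$ and let $F=[n]\setminus A_i$, which is nonempty. For each $e\in F$, the $r-1$ sets $A_j\setminus(A_i\cup\{e\})$ with $j\ne i$ satisfy Hall's condition. As $F$ misses $A_i$, it follows that
\[
\rk(F)=\rk(F\setminus\{e\})=r-1\qquad\text{for all }e\in F.
\]
Adding any element of $A_i$ to $F$ raises the rank to $r$. Thus $F$ is a hyperplane and $A_i$ is a cocircuit.

Now let $\cB=(B_1,\ldots,B_r)$ be any presentation of $M[\cA]$. By \eqref{eq:rank}, there is a set $J$ with $|B(J)\cap F|+r-|J|=r-1$. If $B(J)\cap F$ contained an element $e$, then the same $J$ would show that $\rk(F\setminus\{e\})\le r-2$. Hence $B(J)\cap F$ is empty and $|J|=1$. In other words, $B_j\subseteq A_i$ for some $j$. Since $B_j$ meets every basis and $A_i$ is a cocircuit, we have $B_j=A_i$. So each of the $r$ distinct sets $A_i$ occurs in $\cB$, as required.
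\end{proof}

For strongly spread families, we can describe the matroid completely.

\begin{prop}\label{prop:paving}
If $\cA$ is strongly spread, then $M[\cA]$ is paving, and a set of size $r$ is a basis if and only if it meets every $A_i$.
\end{prop}
\begin{proof}
If $|X|=r$, then $|A(J)\cap X|\ge|A(J)|-s\ge|J|$ whenever $|J|\ge2$. So only the singletons $J$ in \eqref{eq:rank} can prevent $X$ from being a basis. If $|X|=r-1$, then in the same way $|A(J)\cap X|\ge|J|-1$ for every $J$, and so $\rk(X)=r-1$.
\end{proof}

\section{Short Presentations}\label{sec:short}

We now turn to upper bounds. Our starting point is a reduction of Bondy and Welsh \cite{BW}, whose proof we include for completeness.

\begin{prop}\label{prop:BW}
Let $\cA$ be a presentation of $M$ and let $i\in[r]$. Among the transversals of $(A_j)_{j\ne i}$, choose $B$ with $|B\cap A_i|$ as small as possible. Then replacing $A_i$ with $A_i\setminus B$ gives another presentation of $M$.
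\end{prop}
\begin{proof}
We must show that every transversal $X$ of $\cA$ is a transversal of the new family. Write $X=\{x_j:j\in[r]\}$ and $B=\{b_j:j\ne i\}$ with $x_j,b_j\in A_j$. We may assume that $x_i\in B$. Set $j_0=i$ and, as long as $x_{j_l}\in B$, define $j_{l+1}$ by $b_{j_{l+1}}=x_{j_l}$. The rule $j_l\mapsto j_{l+1}$ is injective and never returns the value $i$. So the indices are distinct, and the process stops at some $j_m$ with $m\ge 1$ and $y=x_{j_m}\notin B$.

Replacing $b_{j_l}$ with $x_{j_l}$ for $1\le l\le m$ shows that $(B\setminus\{x_i\})\cup\{y\}$ is a transversal of $(A_j)_{j\ne i}$. Since $x_i\in A_i$, the choice of $B$ forces $y\in A_i$. Now assign $y$ to $A_i\setminus B$, assign $x_{j_{l-1}}=b_{j_l}$ to $A_{j_l}$ for $1\le l\le m$, and assign $x_j$ to $A_j$ for all other $j$. This exhibits $X$ as a transversal of the new family.
\end{proof}

The set $A_i\setminus B$ has at most $s+1$ elements. The resulting bound on $T(n,r)$ is too large by an exponential factor in the ranks that matter most, because there the sets of size exactly $s+1$ make up a constant fraction of all the choices. The next result shows that all of these sets may be replaced with a single one.

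For $r\ge1$, call a set \textbf{short} if it is either a nonempty member of $\cS$ or the whole ground set $[n]$. There are exactly $N$ short sets. Call a family short if all of its sets are short.

\begin{prop}\label{prop:short}
Every transversal matroid of positive rank has a short presentation.
\end{prop}
\begin{proof}
Start with any presentation, and treat the indices $i=1,\ldots,r$ in turn, changing only the $i$th set at step $i$. First replace $A_i$ with $A_i\setminus B$ as in Proposition~\ref{prop:BW}. The new set is nonempty because the family still has a transversal. If it has at most $s$ elements, then step $i$ is complete.

Otherwise, it equals $[n]\setminus B$. Consider the family that has $[n]$ in position $i$ and the same sets elsewhere. It has a transversal, and all transversals of $(A_j)_{j\ne i}$ meet $[n]$ in the same number of elements. So Proposition~\ref{prop:BW} applies to it with the same $B$, and it presents the same matroid as the family with $[n]\setminus B$ in position $i$. We may therefore take $[n]$ as the $i$th set.
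\end{proof}

The order of the sets in a presentation is irrelevant, so counting multisets gives the following bound.

\begin{cor}\label{cor:upper}
For all $n$ and $r$, we have $\displaystyle T(n,r)\le\binom{N+r-1}{r}$.
\end{cor}

\section{Random Families}\label{sec:random}

In this section, we estimate how many families of members of $\cS$ are spread. We fix a constant $C$ and assume that
\[
r\ge2\qquad\text{and}\qquad s\ge\log n-C.
\]
All estimates are for $n\to\infty$ and are uniform in $r$. A \textbf{random family} consists of $r$ sets chosen independently and uniformly from $\cS$. Small ranks are easy to handle.

\begin{prop}\label{prop:small rank}
If $r\le n/10$, then a random family is spread with probability $1-o(1)$.
\end{prop}
\begin{proof}
Here $\cS$ contains at least half of all subsets of $[n]$. For two independent uniform subsets of $[n]$, the size of their difference is binomial with parameters $n$ and $1/4$. So by Hoeffding's inequality, for $i\ne j$ the probability that $|A_j\setminus A_i|<n/5$ is at most $4e^{-n/200}$. Thus with probability $1-o(1)$ all these differences have size at least $n/5\ge r$, and then $\cA$ is spread.
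\end{proof}

For the rest of the section we assume that $r\ge n/10$, and we set
\[
\sigma=\min(s,n/2)\qquad\text{and}\qquad a=0.9\,\sigma.
\]
Since $s\le0.9n$, we have $a\ge s/2$.

\begin{prop}\label{prop:sizes}
With probability $1-o(1)$, every set of a random family has at least $a$ elements.
\end{prop}
\begin{proof}
Let $\theta=0.95\sigma/(n-\sigma)\le0.95$. For $j\le0.95\sigma$ we have $\binom n{j-1}\le\theta\binom nj$. So a uniform member of $\cS$ has fewer than $a$ elements with probability at most $20\,\theta^{0.05\sigma-1}$. This is $o(1/n)$ if $\sigma\ge\sqrt n$. It is also $o(1/n)$ if $\sigma<\sqrt n$, since then $\theta\le2n^{-1/2}$ and $\sigma\to\infty$.
\end{proof}

The main step is to show that the only likely obstruction to being spread is an element that lies in none of the sets. The argument follows the pattern of the work of Erd\H{o}s and R\'enyi \cite{ER} on perfect matchings in random bipartite graphs.

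\begin{theorem}\label{thm:spread}
Let $a_1,\ldots,a_r$ be integers in $[a,s]$, and choose $A_1,\ldots,A_r$ independently, with $A_i$ uniform among the subsets of $[n]$ of size $a_i$. The following hold uniformly in the $a_i$.
\begin{enumerate}[(i)]
\item The probability that $\cA$ covers $[n]$ and is not spread is $o(1)$.
\item If $s\ge n/5$ and $a_i\ge s-\sqrt n$ for all $i$, then the probability that $\cA$ covers $[n]$ and is not strongly spread is $o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use throughout that $\Pr(A_l\subseteq W)\le(|W|/n)^a$ for every fixed set $W$. A failure in (i) gives an index $i$ and a set $J\not\ni i$ of size $j\in[1,r-1]$ with $|A(J)\setminus A_i|\le j$. A failure in either part gives such $i$ and $J$ with
\begin{equation}\label{eq:fail}
|A(J\cup\{i\})|\le s+j.
\end{equation}
Let $x=(s+j)/n$. We distinguish two cases.

\emph{Case 1: $x\le0.95$.} In part (i), there is a set $Y$ of size $j$, disjoint from $A_i$, such that $A_l\subseteq A_i\cup Y$ for all $l\in J$. We choose $i$ and $J$, reveal $A_i$, and then choose $Y$. For a given $j$, the probability of failure is thus at most
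\[
r\binom rj\binom njx^{aj}\le n\big((en/j)^2x^a\big)^j.
\]
We have $n/j\le(s+1)/x$ and $a\ge s/2\to\infty$. So for large $n$,
\[
(en/j)^2x^a\le e^2(s+1)^2x^{a-2}\le x^{a/2}.
\]
If $x\le n^{-1/2}$, then $x^{aj/2}\le n^{-a/4}$. If $x>n^{-1/2}$, then $aj\ge(s+j)/4>\sqrt n/4$, and so $x^{aj/2}\le0.95^{\sqrt n/8}$. Both bounds are $o(n^{-2})$, so the sum over $j$ is $o(1)$.

In part (ii), we argue in the same way with a set $Y$ of size $s+j-a_i\le j+\sqrt n$. Since $a\ge n/10$, the probability of failure is at most
\[
\sum_{j\ge1}n^{2j+\sqrt n+1}\,0.95^{jn/10}=o(1).
\]

\emph{Case 2: $x>0.95$.} By \eqref{eq:fail}, the $j+1$ sets indexed by $J\cup\{i\}$ all miss some set of size $r-j$. This set has fewer than $n/20$ elements and meets at most $r-j-1$ members of $\cA$. Inside it, choose a minimal nonempty set $Z$ that meets fewer than $|Z|$ members of $\cA$, and let $z=|Z|$.

If $\cA$ covers $[n]$, then $z\ge2$. By minimality, $Z\setminus\{e\}$ meets at least $z-1$ members for each $e\in Z$. Hence $Z$ meets exactly $z-1$ members, and each of them contains at least two elements of $Z$. For a given $z$, the probability that such a set exists is at most
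\[
\binom nz\binom r{z-1}\left(\binom z2\frac{s^2}{n^2}\right)^{z-1}\left(1-\frac zn\right)^{a(r-z+1)}
\le n\Big((es)^2e^{-a(r-z)/n}\Big)^z,
\]
where we have used the inequality $\binom mk\le(em/k)^k$ on the first two factors.

We claim that $(es)^2e^{-a(r-z)/n}\le n^{-3/4}$ for large $n$. If $s\le n/100$, then $a=0.9s$ and $r-z\ge0.94n$. So this quantity is at most $(es)^2e^{-0.84s}$, and the claim follows from $s\ge\log n-C$. If $s>n/100$, then $a\ge n/200$ and $r-z\ge n/20$, so the quantity is exponentially small. The sum over $z\ge2$ is therefore $O(n^{-1/2})$.
\end{proof}

It remains to find the probability of covering. Let $\lambda=ne^{-s}$, and note that $\lambda\le e^C$.

\begin{prop}\label{prop:cover}
A random family covers $[n]$ with probability $e^{-\lambda}+o(1)$.
\end{prop}
\begin{proof}
Let $U$ be the number of elements that lie in no set. Suppose first that $s\ge3\log n$, so that $\lambda=o(1)$. Given that all the sets have at least $a$ elements, the expectation of $U$ is at most $ne^{-ar/n}$. We have $ar/n\ge0.89s$ if $s\le n/100$ and $ar/n\ge n/2000$ otherwise, so this expectation is $o(1)$. The result now follows from Proposition~\ref{prop:sizes}.

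Suppose next that $s<3\log n$. Then $\binom n{j-1}\le(2s/n)\binom nj$ for $j\le s$, so a uniform member of $\cS$ has expected size $s-O(s/n)$. For fixed $k$, it therefore misses a given set of size $k$ with probability $1-ks/n+O(s^2/n^2)$. Since $r=n-s$, the expectation of $\binom Uk$ is
\[
\binom nk\Big(1-\frac{ks}n+O\Big(\frac{s^2}{n^2}\Big)\Big)^{r}=(1+o(1))\frac{\lambda^k}{k!}.
\]
As $\lambda$ is bounded, the Bonferroni inequalities give $\Pr(U=0)=e^{-\lambda}+o(1)$.
\end{proof}

\section{Transversal Matroids Counted by Rank}\label{sec:rank}

We now put together the results of the last three sections, first for a single rank and then for all ranks at once.

\subsection{Corank at least $\log n-O(1)$}

\begin{theorem}\label{thm:by rank}
Fix a constant $C$. Uniformly over all $r\ge1$ for which $s=n-r\ge\log n-C$, we have
\[
T(n,r)\sim\exp(-ne^{-s})\,\frac{N(n,s)^r}{r!}.
\]
\end{theorem}
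\begin{proof}
We have $T(n,1)=2^n-1=N(n,n-1)$, so we may assume that $r\ge2$. By Propositions~\ref{prop:small rank}, \ref{prop:sizes} and~\ref{prop:cover} and Theorem~\ref{thm:spread}(i), at least $(e^{-\lambda}-o(1))N^r$ of the families in $\cS^r$ are spread. By Theorem~\ref{thm:unique}, each of them gives a matroid of rank $r$, and no matroid arises more than $r!$ times. Since $\lambda$ is bounded, this proves the lower bound.

For the upper bound, note that $N\ge\binom n3$ for large $n$. So $r^2/N\to0$, and
\begin{equation}\label{eq:multisets}
\binom{N+r-1}r\sim\binom{N-1}r\sim\frac{N^r}{r!}.
\end{equation}
If $s\ge3\log n$, then $\lambda=o(1)$ and Corollary~\ref{cor:upper} completes the proof.

Suppose that $s<3\log n$. Choose a short presentation of each matroid. By \eqref{eq:multisets}, only $o(N^r/r!)$ of these presentations contain $[n]$ or a repeated set. Of the others, at most $(e^{-\lambda}+o(1))N^r/r!$ cover $[n]$, by Proposition~\ref{prop:cover}.

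Each remaining matroid has a loop, and deleting the loop leaves a transversal matroid of rank $r$ on $n-1$ elements. Now $N(n-1,s-1)$ counts the members of $\cS$ that contain a given element, so it is at most $N/2$. By Corollary~\ref{cor:upper}, the number of matroids with a loop is therefore at most $n(N/2+r)^r/r!$, which is $o(N^r/r!)$.
\end{proof}

In particular, $T(n,r)\sim N^r/r!$ when $s-\log n\to\infty$, and this simpler formula fails when $s-\log n$ stays bounded.

\subsection{Smaller coranks}

We have $T(n,n)=1$ and $T(n,n-1)=2^n-1$, since every matroid of corank at most $1$ is transversal. In the remaining coranks we have a weaker estimate, which is not needed elsewhere in the paper.

\begin{prop}
Uniformly for $2\le s\le\log n$, we have $\log T(n,n-s)\sim(s-1)n\log n$.
\end{prop}
\begin{proof}
Since $N\le(n+1)^s$, Corollary~\ref{cor:upper} gives
\[
\log T(n,r)\le r\log\frac{e(N+r)}{r}\le(s-1)n\log n+O(n).
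\]
For the lower bound, let $m=\lceil n/\log n\rceil$. For each $e\in[n]\setminus[m]$, choose a set $B_e\subseteq[m]$ of size $s-1$. Form the family consisting of the sets $B_e\cup\{e\}$ together with $m-s$ copies of $[n]$; it has $r$ sets and has a transversal. For $Y\subseteq[m]$ of size $s-1$, the complement of $Y\cup\{e\}$ is a transversal if and only if $Y\ne B_e$. So the matroid determines the sets $B_e$, and
\[
T(n,r)\ge\binom m{s-1}^{n-m}\ge\Big(\frac n{\log^2n}\Big)^{(s-1)(n-m)}.\qedhere
\]
\end{proof}

\subsection{All transversal matroids}

Define
\[
h(x)=-x\log x-(1-x)\log(1-x)\qquad\text{and}\qquad\varphi(x)=xh(x).
\]
We have
\[
\varphi'(x)=(2x-1)\log(1-x)-2x\log x\qquad\text{and}\qquad\varphi''(x)=2\log\frac{1-x}x-\frac1{1-x}.
\]
Thus $\varphi$ is strictly concave on $[1/2,1]$, and $\varphi'(0.7)>0>\varphi'(0.71)$. Let $\rho\approx0.7035$ be the point of this interval at which $\varphi$ is largest. Then $\varphi(\rho)=\kappa\log2$, where $\kappa$ is the constant of the introduction. Call a rank $r$ \textbf{central} if $3n/5\le r\le4n/5$.

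\begin{theorem}\label{thm:total}
We have
\[
t_n\sim\sum_{r=0}^n\frac{N(n,n-r)^r}{r!}\qquad\text{and}\qquad\log t_n=\varphi(\rho)n^2+O(n\log n).
\]
Moreover, there is a constant $c>0$ such that, for large $n$, at most $e^{-cn^2}t_n$ transversal matroids have a rank that is not central.
\end{theorem}
\begin{proof}
Both $T(n,r)$ and $N^r/r!$ are at most $N^r$. If $r\le n/2$, then $N^r\le2^{n^2/2}=e^{\varphi(1/2)n^2}$. If $r\ge n/2$, then the standard entropy bounds give
\[
\frac{e^{nh(r/n)}}{n+1}\le N\le e^{nh(r/n)},
\]
so $N^r\le e^{\varphi(r/n)n^2}$. By strict concavity, the ranks that are not central contribute at most $e^{(\varphi(\rho)-c')n^2}$ to $t_n$ and to the sum, for some $c'>0$ and all large $n$.

For central $r$, Theorem~\ref{thm:by rank} gives $T(n,r)\sim N^r/r!$ uniformly. For $r=\lfloor\rho n\rfloor$, this is at least $\exp(\varphi(\rho)n^2-O(n\log n))$. All three statements follow.
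\end{proof}

The same argument tells us what a typical transversal matroid looks like. We say that \textbf{almost all} transversal matroids have a property if the proportion that have it tends to $1$.

\begin{cor}\label{cor:typical}
Almost all transversal matroids have only one presentation up to reordering, are paving, and are not sparse paving.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:total}, it suffices to consider a central rank $r$. Then $\binom n{j-1}\le\frac23\binom nj$ for $j\le s$, so with probability $1-o(1)$ every set of a random family has at least $s-\sqrt n$ elements. By Theorem~\ref{thm:spread}(ii) and Proposition~\ref{prop:cover}, the family is strongly spread with probability $1-o(1)$. Also $\binom n{s-1}\ge\frac15\binom ns$ for large $n$, so with probability $1-o(1)$ some set has fewer than $s$ elements.

The families with both properties give $(1-o(1))N^r/r!\sim T(n,r)$ different matroids. Each of these has a unique presentation by Theorem~\ref{thm:unique} and is paving by Proposition~\ref{prop:paving}. Each also has a cocircuit with fewer than $s$ elements, so its dual, which has rank $s$, is not paving.
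\end{proof}

\section{Unlabeled Transversal Matroids}\label{sec:unlabeled}

Let $u_n$ be the number of isomorphism classes of transversal matroids on $n$ elements. We estimate $u_n$ by applying Burnside's lemma to short families, in the way that is standard for graphs \cite{HP}. For a permutation $\pi$ of $[n]$, let $N_\pi$ be the number of short sets that $\pi$ fixes. Since $\varnothing$ and $[n]$ are both fixed, $N_\pi$ is also the number of members of $\cS$ that $\pi$ fixes.

\begin{prop}\label{prop:fixed}
There is a constant $c>0$ such that the following holds for large $n$ and central $r$. If $\pi$ is not the identity, then $N_\pi\le\frac56N$. If $\pi$ moves more than $\sqrt n$ points, then $N_\pi\le e^{-c\sqrt n}N$.
\end{prop}
\begin{proof}
Let $A$ be a uniform member of $\cS$. Since $\binom n{j-1}\le\frac23\binom nj$ for $j\le s$, we have $|A|\ge n/10$ except with exponentially small probability. So we may condition on $|A|=pn$, where $0.1\le p\le0.4$.

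If $\pi$ fixes $A$, then $A$ contains both or neither of $e$ and $\pi(e)$, for every $e$. For a given $e\ne\pi(e)$, this happens with probability at most $1-2p(1-p)\le0.82$. This proves the first claim.

If $\pi$ moves more than $\sqrt n$ points, then there are at least $\sqrt n/3$ disjoint pairs $\{e,\pi(e)\}$. We may obtain $A$ by including each element independently with probability $p$ and conditioning on the size being $pn$, an event of probability at least $1/(n+1)$. So $A$ is fixed with probability at most $(n+1)\,0.82^{\sqrt n/3}$, which proves the second claim.
\end{proof}

\begin{theorem}\label{thm:unlabeled}
We have $u_n\sim t_n/n!$. Almost all transversal matroids have no nontrivial automorphism.
\end{theorem}
\begin{proof}
Clearly $u_n\ge t_n/n!$. By Theorem~\ref{thm:total}, the ranks that are not central contribute $o(t_n/n!)$ isomorphism classes, so we fix a central rank $r$. By Proposition~\ref{prop:short}, the number of isomorphism classes of rank $r$ is at most the number of orbits of the symmetric group on multisets of $r$ short sets. This number is $\frac1{n!}\sum_\pi\fix(\pi)$, where $\fix(\pi)$ counts the multisets fixed by $\pi$. The identity contributes $\binom{N+r-1}r\sim T(n,r)$ to the sum, so it suffices to show that the other permutations contribute $o(N^r/r!)$.

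Let $\pi$ be one of them. Set $K=e^{-c\sqrt n}N$ if $\pi$ moves more than $\sqrt n$ points, and $K=\frac56N$ otherwise. Then $N_\pi\le K$ by Proposition~\ref{prop:fixed}. Also $K^2\ge r^2N$ for large $n$, because $N$ is exponentially large.

The number $\fix(\pi)$ is the coefficient of $y^r$ in $\prod_\Omega(1-y^{|\Omega|})^{-1}$, where $\Omega$ runs over the orbits of $\pi$ on short sets. Evaluating at $y=r/K$ gives
\[
\fix(\pi)\le y^{-r}(1-y)^{-K}(1-y^2)^{-N}=O\big((eK/r)^r\big)=O\big(\sqrt n\,K^r/r!\big).
\]
At most $n^{2\sqrt n}$ permutations move $\sqrt n$ or fewer points. So the total contribution of the permutations other than the identity is
\[
O(\sqrt n)\Big(n^{2\sqrt n}(5/6)^r+n!\,e^{-cr\sqrt n}\Big)\frac{N^r}{r!}=o\Big(\frac{N^r}{r!}\Big),
\]
as needed. The second statement follows from the first, since the sum of $|\Aut(M)|$ over all transversal matroids $M$ on $[n]$ equals $n!\,u_n$.
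\end{proof}

Any isomorphism-invariant property of almost all labeled transversal matroids holds for at least $(1-o(1))t_n/n!$ isomorphism classes. So Corollary~\ref{cor:typical} is true for unlabeled matroids as well.

\section{Duals and Gammoids}\label{sec:duals}

By a theorem of Ingleton and Piff \cite{IP}, the strict gammoids are exactly the duals of transversal matroids. Thus $t_n$ and $u_n$ also count strict gammoids. In this section, we show that the intersection of these two classes is much smaller than either of them, and that the class of all gammoids is much larger.

\begin{prop}
The number of matroids $M$ on $[n]$ such that both $M$ and its dual are transversal is $2^{n^2/2+O(n\log n)}$. In particular, almost all transversal matroids have a dual that is not transversal.
\end{prop}
\begin{proof}
Either $M$ or its dual has rank at most $n/2$, so there are at most $2(n+1)2^{n^2/2}$ such matroids. For the lower bound we may assume that $n$ is even, since we can always add a loop.

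Let $r=s=n/2$, choose $r$ sets of size $n/2$ independently and uniformly to form a family $\cA$, and let $\cB$ be the family of their complements. Each of these families fails to cover $[n]$ with probability at most $n2^{-r}$. So by Theorem~\ref{thm:spread}(ii), both are strongly spread with probability $1-o(1)$.

In that case, Proposition~\ref{prop:paving} shows that the dependent sets of size $r$ are the members of $\cB$ in $M[\cA]$, and the members of $\cA$ in $M[\cB]$. Hence the two matroids are dual. By Theorem~\ref{thm:unique}, we obtain at least $(1-o(1))\binom n{n/2}^{n/2}/(n/2)!$ matroids in this way.
\end{proof}

Recall that a \textbf{gammoid} is given by a directed graph, a ground set $E$ of vertices, and a target set $Q$ of vertices. A set $X\subseteq E$ is independent if there are $|X|$ vertex-disjoint directed paths from $X$ to $Q$, where paths of length zero are allowed.

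\begin{prop}
There are at least $\exp\big((1/8-o(1))n^2\log n\big)$ gammoids on $[n]$. In particular, the proportion of gammoids that are transversal or strict tends to $0$.
\end{prop}
\begin{proof}
Let $m=\lfloor n/4\rfloor$. Split $[n]$ into pairs $\{x_l,y_l\}$ for $l\in[m]$ and a target set $Q$ of size $n-2m$. For each $l$, choose a set partition $\Pi_l$ of $Q$. For each block of $\Pi_l$, add a new vertex with arcs from $x_l$ and $y_l$ and arcs to the elements of the block.

For distinct $q,q'\in Q$, the set $(Q\setminus\{q,q'\})\cup\{x_l,y_l\}$ is independent if and only if $q$ and $q'$ lie in different blocks of $\Pi_l$. So the gammoid on $[n]$ determines all $m$ partitions. The result follows because a set of size $k$ has $\exp((1+o(1))k\log k)$ partitions.
\end{proof}

We do not know whether $n^2\log n$ is the true order of the logarithm of the number of gammoids.

\section{Asymptotics}\label{sec:asymptotics}

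To finish, we evaluate the sum in Theorem~\ref{thm:total}. We first estimate a single term. For $1/2<x<1$, define
\begin{align*}
\psi(x)&=x\Big(1-\log(2x-1)-\tfrac12\log\big(2\pi x(1-x)\big)\Big),\\
\chi(x)&=-\frac{2x(1-x)}{(2x-1)^2}-\frac{1-x}{12}-\frac x{12(1-x)}-\tfrac12\log(2\pi x).
\end{align*}

\begin{prop}\label{prop:term}
Uniformly for central $r=xn$, we have
\[
\log\frac{N^r}{r!}=\varphi(x)n^2-\tfrac32xn\log n+\psi(x)n-\tfrac12\log n+\chi(x)+O(1/n).
\]
\end{prop}
\begin{proof}
The computation is carried out in Appendix~\ref{app}.
\end{proof}

Let $\beta=-\varphi''(\rho)\approx5.10$, and set
\[
L_n=\tfrac32\log n-\psi'(\rho),\qquad\mu_n=\rho n-\frac{L_n}\beta,\qquad\Theta(\mu)=\sum_{k\in\mathbf Z}e^{-\beta(k-\mu)^2/2}.
\]
The theta function $\Theta$ is positive and continuous and has period $1$.

\begin{theorem}\label{thm:final}
We have
\[
t_n\sim n!\,u_n\sim\frac{\Theta(\mu_n)}{\sqrt n}\exp\Big(\varphi(\rho)n^2-\tfrac32\rho n\log n+\psi(\rho)n+\frac{L_n^2}{2\beta}+\chi(\rho)\Big).
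\]
Moreover, uniformly in $r$, the proportion of transversal matroids on $[n]$ that have rank $r$ is
\[
\frac{e^{-\beta(r-\mu_n)^2/2}}{\Theta(\mu_n)}+o(1).
\]
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:by rank}, \ref{thm:total} and~\ref{thm:unlabeled}, it is enough to study the terms $N^r/r!$ for central $r$. Write $r=\rho n+y$, and let
\[
f_n=\varphi(\rho)n^2-\tfrac32\rho n\log n+\psi(\rho)n-\tfrac12\log n+\chi(\rho).
\]
If $|y|\le\log^2n$, then Proposition~\ref{prop:term} and Taylor's theorem, with $\varphi'(\rho)=0$, give
\[
\log\frac{N^r}{r!}=f_n-\frac\beta2y^2-L_ny+o(1)=f_n+\frac{L_n^2}{2\beta}-\frac\beta2(r-\mu_n)^2+o(1).
\]
Since $\mu_n=\rho n+O(\log n)$, these terms sum to $(1+o(1))\,\Theta(\mu_n)\exp\big(f_n+L_n^2/(2\beta)\big)$.

On $[3/5,4/5]$ we have $\varphi''\le-2$, while $\psi'$ and $\chi$ are bounded. So for the remaining central ranks,
\[
\log\frac{N^r}{r!}\le f_n-y^2+O(|y|\log n)\le f_n-\tfrac12\log^4n
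\]
when $n$ is large. There are at most $n$ such terms, and $\Theta$ is bounded away from $0$, so their total is negligible. This proves both statements.
\end{proof}

Thus the rank of a random transversal matroid lies within $O(1)$ of $\rho n-\frac3{2\beta}\log n$ in probability.

\appendix

\section{Computing the terms of the sum}\label{app}

Here we prove Proposition~\ref{prop:term}. Since $N$ is raised to the power $r$, we need to know it with relative error $O(n^{-2})$. Let $q=s/r=(1-x)/x$, so that $1/4\le q\le2/3$.

\begin{enumerate}
\item For $0\le d\le s$, we have
\[
\binom n{s-d}\Big/\binom ns=\prod_{l=0}^{d-1}\frac{s-l}{r+1+l}
=q^d\left(1-\frac1s\binom d2-\frac1r\binom{d+1}2+O\Big(\frac{d^4}{n^2}\Big)\right).
\]
The error term is uniform in $d$, because $\prod(1-\varepsilon_l)$ differs from $1-\sum\varepsilon_l$ by at most $(\sum\varepsilon_l)^2$ when all $\varepsilon_l\in[0,1]$.

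\item We sum over $d$, using $\sum_d\binom d2q^d=q^2/(1-q)^3$ and $\sum_d\binom{d+1}2q^d=q/(1-q)^3$. The terms with $d>s$ are exponentially small, and $q^2/s=q/r$. This gives
\[
N=\binom ns\frac1{1-q}\left(1-\frac{2q}{r(1-q)^2}+O(n^{-2})\right),
\]
and so
\[
r\log N=r\log\binom ns+r\log\frac x{2x-1}-\frac{2x(1-x)}{(2x-1)^2}+O(1/n).
\]

\item Stirling's series gives
\[
\log\binom ns=nh(x)-\tfrac12\log\big(2\pi nx(1-x)\big)+\frac1{12}\Big(\frac1n-\frac1r-\frac1s\Big)+O(n^{-3})
\]
and
\[
\log r!=r\log n+r\log x-r+\tfrac12\log(2\pi xn)+O(1/n).
\]
\end{enumerate}
Substituting the last two formulas into $r\log N-\log r!$ and putting $r=xn$ yields the stated expansion.

\end{document}
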